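# Hanner's inequality for many functions, for all $p\ge 1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varepsilon_1,\dots,\varepsilon_n$ be independent random signs and let $f_1,\dots,f_n\in L_p$. We prove that
$$\mathbb E\Big\|\sum_i\varepsilon_if_i\Big\|_p^p\le \mathbb E\Big|\sum_i\varepsilon_i\|f_i\|_p\Big|^p$$
for every $p\ge2$, and that the reverse inequality holds for $1\le p\le2$. Schechtman proved this for $p\ge3$ in 1995, and the ranges $1<p<2$ and $2<p<3$ remained open. We determine the equality cases for $p\ne1,2$ and prove the Steinhaus analogue conjectured by Jenkins and Tkocz. We also show that every 1-unconditional sequence in $L_p$ is $p$-concave (for $p\ge2$) or $p$-convex (for $p\le 2$) with constant one. The main new tool is a comparison of truncated second moments of Rademacher sums in Hilbert space.

## 1. Introduction

Throughout, $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)$ is uniform on $\{-1,1\}^n$, $\mu$ is an arbitrary measure, and $H$ is a real Hilbert space with norm $|\cdot|$. The choices $H=\mathbb R$ and $H=\mathbb R^2$ give the real and complex $L_p$ spaces.

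Hanner's inequality [Ha] states that for $p\ge2$,
$$\|f+g\|_p^p+\|f-g\|_p^p\le(\|f\|_p+\|g\|_p)^p+\big|\|f\|_p-\|g\|_p\big|^p,$$
with the reverse inequality for $1\le p\le 2$. It determines the modulus of convexity of $L_p$. We consider its extension to any number of functions.

### Previous results

* Schechtman [Sc] proved the inequality in the abstract for all $n$ and $p\ge3$, and related it to the $p$-concavity of unconditional sequences in $L_p$. The cases $p=1$ and $p=2$ are elementary.
* Kigami, Okazaki and Takahashi [KOT1, KOT2] stated the inequality for all $p$, but the argument uses Jensen's inequality incorrectly; see [JT, §3.2].
* Jenkins and Tkocz [JT] stated the Rademacher cases $1<p<2$ and $2<p<3$ as a conjecture. They proved the analogue in which the signs are replaced by uniform random vectors on $S^{d-1}$, for $d\ge3$, $p\ge1$ and for $d=2$, $p\ge2$. They also conjectured the remaining Steinhaus case $d=2$, $1<p<2$.

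To my knowledge there has been no further progress on either conjecture. Recent related work concerns Hanner's inequality for two matrices [He] and Carbery-type inequalities for many functions [CDIMW].

### New results

We prove both conjectures.

**Theorem 1.** *Let $n\ge1$ and $f_1,\dots,f_n\in L_p(\mu;H)$. If $2\le p<\infty$, then*
$$\mathbb E\Big\|\sum_{i=1}^n\varepsilon_if_i\Big\|_p^p\le \mathbb E\Big|\sum_{i=1}^n\varepsilon_i\|f_i\|_p\Big|^p.\tag{1}$$
*If $1\le p\le2$, the reverse inequality holds. For $p\ne1,2$, equality holds if and only if there is $h\in L_p(\mu;H)$ such that $f_i(\omega)=\pm\|f_i\|_p\,h(\omega)$ for every $i$ and almost every $\omega$. The signs may depend on $i$ and $\omega$.*

Theorem 1 is a consequence of a statement about the one-homogeneous function
$$\Phi_p(x)=\mathbb E\Big|\sum_{i=1}^n\varepsilon_ix_i^{1/p}\Big|^p,\qquad x\in[0,\infty)^n.$$

**Theorem 2.** *The function $\Phi_p$ is concave for $p\ge2$ and convex for $1\le p\le2$. For $p\neq1,2$, it is strictly so on every segment whose endpoints are linearly independent.*

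Theorem 2 in turn follows from a comparison that does not involve $p$.

**Theorem 3.** *For all $v_1,\dots,v_n\in H$ and all $t\ge0$,*
$$\mathbb E\Big(\Big|\sum_i\varepsilon_iv_i\Big|-t\Big)_+^2\le\mathbb E\Big(\Big|\sum_i\varepsilon_i|v_i|\Big|-t\Big)_+^2 .$$

Call $y_1,\dots,y_n$ *1-unconditional* if $\|\sum_i\pm c_iy_i\|=\|\sum_ic_iy_i\|$ for all real $c_i$ and all choices of signs.

**Corollary 4.** *Let $y_1,\dots,y_n\in L_p(\nu;H)$ be 1-unconditional, and put $N(c)=\|\sum_ic_iy_i\|_p$. If $p\ge2$, then for all real-valued $f_i\in L_p(\mu)$ and all $c\in\mathbb R^n$,*
$$\int N(f_1,\dots,f_n)^p\,d\mu\le N(\|f_1\|_p,\dots,\|f_n\|_p)^p,\tag{2}$$
$$N(c)^p\le\mathbb E\Big|\sum_i\varepsilon_ic_i\|y_i\|_p\Big|^p.\tag{3}$$
*Both inequalities reverse for $1\le p\le2$.*

When $\mu$ is a counting measure, (2) says that the sequence is $p$-concave with constant one. Its reverse says that the sequence is $p$-convex with constant one. By (3), the Rademacher sequence is extremal among normalized 1-unconditional sequences in $L_p$, for every $p\ge 1$.

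**Corollary 5.** *Let $\xi_1,\dots,\xi_n$ be independent symmetric random vectors in $\mathbb R^d$ with finite $p$-th moments, and let $f_i\in L_p(\mu)$ be real-valued. If $p\ge2$, then*
$$\mathbb E\Big\|\sum_i\xi_if_i\Big\|_p^p\le\mathbb E\Big|\sum_i\xi_i\|f_i\|_p\Big|^p,$$
*and the reverse inequality holds for $1\le p\le2$.*

Taking $\xi_i$ uniform on the circle gives the Steinhaus conjecture of [JT].

### Method

We use the principle behind the envelope method of Ivanisvili and Mooney [IM, Lemma 3.1]. A concave or convex one-homogeneous function on the cone of prescribed integrals yields a sharp integral inequality, by Jensen's inequality. The principle goes back to Hanner, and it is also the starting point of [Sc] and [JT]. In this language, Theorem 2 says that $\Phi_p$ is its own concave or convex envelope.

The difficulty is the sign of the Hessian. By Schechtman's computation (see [JT, Lemma 3]), one has to show that, for $a_i>0$, $u_i\in\mathbb R$ and $S=\sum_i a_i\varepsilon_i$, the sum
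$$\sum_{i<j}a_ia_j(u_i-u_j)^2\,\mathbb E\big[|S|^{p-2}\varepsilon_i\varepsilon_j\big]\tag{4}$$
has the sign of $p-2$. For $p\ge3$ every term has this sign. In both open ranges, individual terms can have the wrong sign. For example, if $a=(1,\delta,\delta)$ with $0<\delta<1/2$, then
$$\mathbb E\big[|S|^{p-2}\varepsilon_2\varepsilon_3\big]=\tfrac14\big((1+2\delta)^{p-2}+(1-2\delta)^{p-2}-2\big).$$

We treat (4) as a whole. Up to a constant factor, it is also the second variation of the $p$-th moment when each coefficient $a_i$ is *rotated* in the plane with angular velocity $u_i$. Theorem 3 controls such rotations.

The exponent 2 in Theorem 3 is what removes the restriction $p\ge3$. Classical comparison theorems for symmetric sums [Ea, Ut, Pi] concern even functions with a convex second derivative. That class is generated by $\pm1$, $\pm s^2$ and the cubes $(|s|-t)_+^3$, and it does not contain $\pm|s|^p$ in the open ranges.

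## 2. Proof of Theorem 3

The following lemma points the first-order Fourier coefficients of a function on the cube in arbitrary directions, without increasing its $L_\infty$ norm or its $L_2$ norm. It uses Gaussian sign rounding, a device familiar from proofs of Grothendieck's inequality such as [Ri].

**Lemma 6.** *Let $\chi:\{-1,1\}^n\to\mathbb R$, and let $\theta_1,\dots,\theta_n$ be unit vectors in $\mathbb R^d$. There is $G:\{-1,1\}^n\to\mathbb R^d$ such that*

1. $\max|G|\le\max|\chi|$;
2. $\mathbb E|G|^2\le\mathbb E\chi^2$;
3. $\mathbb E[\varepsilon_iG]=\mathbb E[\varepsilon_i\chi]\,\theta_i$ *for every $i$.*

*Proof.* Let $g$ be a standard Gaussian vector in $\mathbb R^d$. For bounded measurable $\varphi:\mathbb R^d\to\mathbb R$, set
$$M(\varphi)=\sqrt{\pi/2}\;\mathbb E_g[\varphi(g)\,g]\in\mathbb R^d.$$
Every unit vector $e$ satisfies $\mathbb E_g|\langle g,e\rangle|=\sqrt{2/\pi}$, so $\langle M(\varphi),e\rangle\le\sup|\varphi|$. Hence
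$$|M(\varphi)|\le\sup|\varphi|.\tag{5}$$

Let $\sigma_i(g)=\operatorname{sgn}\langle g,\theta_i\rangle$, with $\operatorname{sgn}0=1$. The component of $g$ orthogonal to $\theta_i$ is centred and independent of $\sigma_i$. Therefore $M(\sigma_i)=\theta_i$.

Define
$$G(\varepsilon)=M\big(\chi(\varepsilon_1\sigma_1,\dots,\varepsilon_n\sigma_n)\big).$$
Property 1 follows from (5). Write the Walsh expansion $\chi(\varepsilon)=\sum_A\widehat\chi(A)\prod_{i\in A}\varepsilon_i$, where $A$ runs over the subsets of $\{1,\dots,n\}$. By linearity of $M$,
$$G(\varepsilon)=\sum_A\widehat\chi(A)\,M\Big(\prod_{i\in A}\sigma_i\Big)\prod_{i\in A}\varepsilon_i.$$
By (5), each vector $M(\prod_{i\in A}\sigma_i)$ has norm at most one, so Parseval's identity gives property 2. The coefficient at $A=\{i\}$ gives property 3. ∎

For $r,t\ge0$, define the Huber function
$$h_t(r)=r^2-(r-t)_+^2=\max_{0\le s\le t}(2rs-s^2).$$
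The maximum is attained at $s=\min(r,t)$. By the Cauchy–Schwarz inequality,
$$h_t(|v|)\ge2\langle v,w\rangle-|w|^2\qquad\text{whenever }|w|\le t.\tag{6}$$

*Proof of Theorem 3.* We may assume $H=\mathbb R^d$ with $d\ge 1$. Write $v_i=a_i\theta_i$ with $a_i=|v_i|$ and $|\theta_i|=1$. Put
$$V=\sum_i\varepsilon_iv_i,\qquad S=\sum_i\varepsilon_ia_i,\qquad\chi=\max(-t,\min(S,t)).$$
Then $|\chi|\le t$ and $h_t(|S|)=2S\chi-\chi^2$. Let $G$ be given by Lemma 6. By property 3,
$$\mathbb E\langle V,G\rangle=\sum_ia_i\langle\theta_i,\mathbb E[\varepsilon_iG]\rangle=\mathbb E[S\chi].$$
Property 1 allows us to apply (6) with $w=G$. Together with property 2, this gives
$$\mathbb Eh_t(|V|)\ge2\mathbb E\langle V,G\rangle-\mathbb E|G|^2\ge2\mathbb E[S\chi]-\mathbb E\chi^2=\mathbb Eh_t(|S|).\tag{7}$$
Since $\mathbb E|V|^2=\sum_ia_i^2=\mathbb ES^2$, inequality (7) is the assertion of the theorem. ∎

## 3. The infinitesimal form

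Fix $a_1,\dots,a_n>0$ and $u_1,\dots,u_n\in\mathbb R$. Define the following functions of $\varepsilon$:
$$S=\sum_ia_i\varepsilon_i,\qquad T=\sum_ia_iu_i\varepsilon_i,\qquad R=\sum_ia_iu_i^2\varepsilon_i,$$
$$\Delta=SR-T^2=\sum_{i<j}a_ia_j(u_i-u_j)^2\varepsilon_i\varepsilon_j.$$
For $t>0$, put
$$D(t)=-\mathbb E\,\frac{\Delta}{\max(|S|,t)}=\mathbb E\Big[\Delta\Big(\frac1t-\frac1{\max(|S|,t)}\Big)\Big].\tag{8}$$
The two expressions agree because $\mathbb E\Delta=0$.

**Lemma 7.** *We have $D(t)\ge0$ for every $t>0$. If the $u_i$ are not all equal, then $D>0$ on a nonempty open interval.*

*Proof.* For $\delta\in\mathbb R$, consider the Rademacher sum in $\mathbb R^2$
$$V_\delta=\sum_i\varepsilon_ia_i\big(\cos(\delta u_i),\sin(\delta u_i)\big).$$
As $\delta\to0$,
$$V_\delta=\Big(S-\tfrac12\delta^2R+O(\delta^4),\ \delta T+O(\delta^3)\Big),\qquad\text{so}\qquad|V_\delta|^2=S^2-\delta^2\Delta+O(\delta^4).$$
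The function $y\mapsto h_t(\sqrt y)$ equals $y$ for $y\le t^2$ and $2t\sqrt y-t^2$ for $y\ge t^2$. It is therefore $C^1$ on $[0,\infty)$, with derivative $t/\max(\sqrt y,t)$. The coefficients of $V_\delta$ have lengths $a_i$, so (7) gives
$$0\le\mathbb Eh_t(|V_\delta|)-\mathbb Eh_t(|S|)=\delta^2\,tD(t)+o(\delta^2).$$
Hence $D(t)\ge0$.

Now suppose that the $u_i$ are not all equal, so that $n\ge2$. Let $m=\sum_ia_i$ and $m'=m-2\min_ia_i$, and note that $0\le m'<m$. We have $|S|=m$ at $\varepsilon=\pm(1,\dots,1)$, and $|S|\le m'$ at every other point. For $m'<t<m$, the second expression in (8) therefore gives
$$D(t)=2^{1-n}\Big(\frac1t-\frac1m\Big)\sum_{i<j}a_ia_j(u_i-u_j)^2>0.\qquad∎$$

**Lemma 8.** *Let $p>1$, $p\ne2$. Suppose that $\Delta(\varepsilon)=0$ whenever $S(\varepsilon)=0$. Then*
$$\mathbb E\big[|S|^{p-2}\Delta\,;\,S\ne0\big]=(p-1)(p-2)\int_0^\infty t^{p-2}D(t)\,dt.$$

*Proof.* For $s>0$, splitting each integral at $t=s$ shows that
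$$s^{p-2}=(p-1)(2-p)\int_0^\infty\frac{t^{p-2}}{\max(s,t)}\,dt\qquad(1<p<2),$$
$$s^{p-2}=(p-1)(p-2)\int_0^\infty t^{p-2}\Big(\frac1t-\frac1{\max(s,t)}\Big)dt\qquad(p>2).$$
Put $s=|S(\varepsilon)|$, multiply by $2^{-n}\Delta(\varepsilon)$, and sum over the points with $S(\varepsilon)\neq0$. By assumption, the other points contribute nothing to (8). The result follows from the first expression in (8) when $p<2$, and from the second when $p>2$. ∎

## 4. Proof of Theorem 2

The function $\Phi_1$ is convex by the triangle inequality, and $\Phi_2(x)=\sum_ix_i$ is linear. So let $p>1$ and $p\ne2$.

Take $x,y\in[0,\infty)^n$. If they are linearly dependent, then $\Phi_p$ is affine on $[x,y]$ by homogeneity. Assume that they are linearly independent, and discard any coordinates with $x_i=y_i=0$. For $0<\lambda<1$, put
$$z_i=(1-\lambda)x_i+\lambda y_i>0,\qquad a_i=z_i^{1/p},\qquad u_i=\frac{y_i-x_i}{z_i}.$$
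Define $S,T,R,\Delta$ and $D=D_\lambda$ from these numbers as in Section 3.

For each $\lambda$, the $u_i$ are not all equal. Indeed, a common value $c$ would give $y-x=c((1-\lambda)x+\lambda y)$. By independence, $c\lambda=1$ and $c(1-\lambda)=-1$, which is impossible.

Differentiating in $\lambda$, we obtain
$$S'=\frac1pT,\qquad S''=-\frac{p-1}{p^2}R.\tag{9}$$
Hence, wherever $S\ne0$,
$$(|S|^p)''=p(p-1)|S|^{p-2}(S')^2+p|S|^{p-2}SS''=-\frac{p-1}{p}|S|^{p-2}\Delta.\tag{10}$$

We must account for the zeros of $S$. For fixed $\varepsilon$, the function $\lambda\mapsto S$ is real-analytic on $(0,1)$, so there are two possibilities.

* It vanishes identically. Then $T=R=\Delta=0$ for all $\lambda$, by (9), and this $\varepsilon$ contributes nothing to $\Phi_p$ on the segment.
* It has finitely many zeros in each compact subinterval of $(0,1)$.

Let $Z$ be the union of the zero sets of the second kind, and put $\phi(\lambda)=\Phi_p((1-\lambda)x+\lambda y)$. At each $\lambda\in(0,1)\setminus Z$, the function $\phi$ is twice differentiable and the hypothesis of Lemma 8 holds. By (10) and Lemma 8,
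$$\phi''(\lambda)=\frac{(p-1)^2(2-p)}{p}\int_0^\infty t^{p-2}D_\lambda(t)\,dt .$$
By Lemma 7, the integral is strictly positive.

Since $p>1$, the function $\phi$ is $C^1$ on $(0,1)$. The set $Z$ is locally finite in $(0,1)$. It follows that $\phi'$ is strictly increasing on $(0,1)$ if $p<2$, and strictly decreasing if $p>2$. As $\phi$ is continuous on $[0,1]$, the theorem follows. ∎

## 5. Proofs of Theorem 1 and the corollaries

We use the following homogeneous form of Jensen's inequality; compare [IM, Lemma 3.1].

**Lemma 9.** *Let $\Psi:[0,\infty)^n\to[0,\infty)$ be continuous, one-homogeneous and concave. Let $F=(F_1,\dots,F_n)$ have nonnegative integrable coordinates, and let $x=\int F\,d\mu$. Then*
$$\int\Psi(F)\,d\mu\le\Psi(x).$$
*The inequality reverses if $\Psi$ is convex. If $\Psi=\Phi_p$ with $p>1$, $p\ne2$, then equality implies that $F(\omega)$ is a nonnegative multiple of $x$ for almost every $\omega$.*

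*Proof.* The case $x=0$ is trivial. If $x_i=0$ then $F_i=0$ almost everywhere, so after restricting to a face of the cone we may assume that all $x_i>0$.

Let $\Psi$ be concave, and take an affine function $\ell\ge\Psi$ with $\ell(x)=\Psi(x)$. The affine function $s\mapsto\ell(sx)-s\Psi(x)$ is nonnegative on $[0,\infty)$ and vanishes at $s=1$, so it vanishes identically. Thus $\ell(0)=0$, and $\ell$ is linear. Therefore
$$\int\Psi(F)\,d\mu\le\int\ell(F)\,d\mu=\ell(x)=\Psi(x).$$

Equality forces $\Psi(F)=\ell(F)$ almost everywhere. If $\Psi(y)=\ell(y)$, then concavity gives $\Psi=\ell$ on $[x,y]$. For $\Psi=\Phi_p$, the strictness in Theorem 2 then shows that $y$ is a multiple of $x$. The convex case is identical with the inequalities reversed. ∎

Below we write the inequalities for $p\ge2$. All of them reverse for $1\le p\le2$.

*Proof of Theorem 1.* Let $v_1,\dots,v_n\in H$, and let $g$ be a standard Gaussian vector in their span. Let $m_p$ be the $p$-th absolute moment of a standard real Gaussian variable. Then $\mathbb E_g|\langle g,v\rangle|^p=m_p|v|^p$ for all $v$ in the span. By the symmetry of the signs,
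$$\mathbb E\Big|\sum_i\varepsilon_iv_i\Big|^p=\mathbb E_g\,\Phi_p\Big(\frac{|\langle g,v_1\rangle|^p}{m_p},\dots,\frac{|\langle g,v_n\rangle|^p}{m_p}\Big).\tag{11}$$
Theorem 2 and Lemma 9 give
$$\mathbb E\Big|\sum_i\varepsilon_iv_i\Big|^p\le\Phi_p(|v_1|^p,\dots,|v_n|^p).\tag{12}$$
Apply (12) with $v_i=f_i(\omega)$, integrate, and use Lemma 9 again:
$$\mathbb E\Big\|\sum_i\varepsilon_if_i\Big\|_p^p\le\int\Phi_p(|f_1|^p,\dots,|f_n|^p)\,d\mu\le\Phi_p(\|f_1\|_p^p,\dots,\|f_n\|_p^p).\tag{13}$$
This is (1).

We turn to the equality cases, with $p\ne1,2$. By Lemma 9, equality in (12) implies that $|v_j|\,|\langle g,v_i\rangle|=|v_i|\,|\langle g,v_j\rangle|$ almost surely, for all $i,j$. Equivalently,
$$\big\langle g,|v_j|v_i-|v_i|v_j\big\rangle\,\big\langle g,|v_j|v_i+|v_i|v_j\big\rangle=0\quad\text{almost surely}.$$
A nonzero linear functional of $g$ is almost surely nonzero, so
$$|v_j|\,v_i=\pm|v_i|\,v_j.\tag{14}$$

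Suppose that equality holds in (1). We may assume that some $f_k\ne0$, and we put $h=f_k/\|f_k\|_p$. Equality in the second step of (13) gives $|f_i|=\|f_i\|_p|h|$ almost everywhere, by Lemma 9. Equality in the first step gives (14) for $v_i=f_i(\omega)$, for almost every $\omega$. Taking $j=k$ in (14), we obtain $f_i=\pm\|f_i\|_ph$ where $h\neq0$. Where $h=0$, both sides vanish.

Conversely, suppose that the $f_i$ have this form and are not all zero. Then $\|h\|_p=1$, and the symmetry of the signs gives equality in (1). ∎

*Proof of Corollary 4.* Put $\Psi(x)=N(x_1^{1/p},\dots,x_n^{1/p})^p$. This function is continuous and one-homogeneous. By unconditionality,
$$\Psi(x)=\int\mathbb E\Big|\sum_i\varepsilon_ix_i^{1/p}y_i(s)\Big|^p\,d\nu(s).$$
For fixed $s$, identity (11) expresses the integrand as an average of functions $x\mapsto\Phi_p(b_1x_1,\dots,b_nx_n)$. Here $b_i=|\langle g,y_i(s)\rangle|^p/m_p\ge0$, and $g$ is a standard Gaussian vector in the span of the $y_i(s)$. By Theorem 2, $\Psi$ is concave for $p\ge2$ and convex for $1\le p\le2$.

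Since $N(c)^p=\Psi(|c_1|^p,\dots,|c_n|^p)$, Lemma 9 with $F_i=|f_i|^p$ gives (2). Inequality (3) is Theorem 1 for the functions $c_iy_i$. ∎

*Proof of Corollary 5.* Independent symmetric random vectors form a 1-unconditional sequence in $L_p(\mathbb P;\mathbb R^d)$. Apply (2) with $y_i=\xi_i$, and exchange the order of integration. This is allowed because the $f_i$ vanish outside a $\sigma$-finite set. ∎

For Steinhaus variables, Corollary 5 also holds for complex-valued $f_i$. Indeed, for each $\omega$ the vectors $(\xi_if_i(\omega))_i$ and $(\xi_i|f_i(\omega)|)_i$ have the same distribution.

## 6. Sharpness

**Both extremes.** For $p\ge2$, concavity and homogeneity make $\Phi_p$ superadditive, so $\Phi_p(x)\ge\sum_ix_i$. Combining this with (11) and Theorem 1 gives
$$\sum_i\|f_i\|_p^p\le\mathbb E\Big\|\sum_i\varepsilon_if_i\Big\|_p^p\le\mathbb E\Big|\sum_i\varepsilon_i\|f_i\|_p\Big|^p,$$
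and both inequalities reverse for $1\le p\le2$. The first bound is classical and is attained by disjointly supported functions. The second is attained by proportional functions. Thus in $L_p[0,1]$ both bounds are optimal for every prescribed list of norms.

**The range of $p$.** For $0<p<1$, neither (1) nor its reverse holds, even for $n=2$. Two disjointly supported functions of norm one give $2$ on the left of (1) and $2^{p-1}$ on the right, so (1) fails.

The reverse inequality, applied on a two-point space, would make $\Phi_p$ convex. But when $a_1>a_2>0$ and $u_1\ne u_2$, the computation (10) gives
$$\phi''=\frac{1-p}{2p}\,a_1a_2(u_1-u_2)^2\big((a_1+a_2)^{p-2}-(a_1-a_2)^{p-2}\big)<0.$$

**The exponent in Theorem 3.** The exponent $2$ cannot be replaced by any $\alpha\in(0,2)$. For $t=0$ and two orthonormal vectors, the left side would be $2^{\alpha/2}$, which exceeds the right side $2^{\alpha-1}$.
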